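\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Complete minors from a single random partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kostochka and Thomason proved that average degree $d$ forces a complete minor of order $\Omega(d/\sqrt{\log d})$. We give a simpler, self-contained proof. Two applications of one contraction lemma produce a minor in which almost all parts of a random partition are, as they stand, the branch sets of a complete minor.
\end{abstract}

What order of complete minor is forced by having $d$ times as many edges as vertices? Mader \cite{M68} obtained the lower bound $\Omega(d/\log d)$. Kostochka \cite{K82,K84} and, independently, Thomason \cite{T84} raised it to $\Omega(d/\sqrt{\log d})$, which random graphs show to be best possible. Thomason \cite{T01} later determined the answer to be $(3.13\ldots+o(1))d/\sqrt{\ln d}$. The simplest earlier proof of the Kostochka--Thomason theorem that we know is due to Alon, Krivelevich and Sudakov \cite{AKS}, and gives $d/(10\sqrt{\ln d})$.

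This note gives a shorter argument, whose constant is also four times larger.

\begin{thm}\label{main}
For every sufficiently large integer $d$, every graph $G=(V,E)$ with $|E|/|V|\ge d$ has a complete minor of order at least $\frac{2d}{5\sqrt{\ln d}}$.
\end{thm}

The proof in \cite{AKS} finds a highly connected subgraph of a dense minor and builds the branch sets there one at a time, keeping track of the non-neighbors of the earlier ones. Each starts as a random set, is shown by a Chernoff bound to have few components, and is then joined up using a bound on the diameter of the remaining graph. Nguyen's variant \cite{N22} omits the Chernoff bound at a cost in the constant, but keeps the other steps. In the proof below all branch sets are drawn at once, and the few that fail are discarded. It needs no highly connected subgraph, connecting paths, concentration inequality or iterative construction.

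The main ingredients have earlier sources. Lemma \ref{dense} is a form of Mader's minimal minor argument \cite{M68}. The idea of repeating that argument to push the minimum degree above half the order also goes back to him; Reed and Wood \cite[Section 2]{RW} present a version with five outcomes. They also prove a more general statement than Lemma \ref{blocks}, by a construction in three stages \cite[Section 5]{RW}. Random partitions are used by Thomason \cite{T01}, who connects the parts through vertices set aside in advance. As in \cite{T01,AKS}, two random sets are adjacent because the first dominates nearly all vertices and the second rarely fits into the rest. Our contribution is to observe that, at the degree reached by using Lemma \ref{dense} twice, the random parts need no repair, and that this takes only two short estimates to check.

All graphs are finite, simple and have at least one vertex. We write $|G|$, $e(G)$ and $\delta(G)$ for the number of vertices, the number of edges and the minimum degree of $G$. Two disjoint vertex sets are \emph{adjacent} if some edge joins them. Contracting $t$ disjoint, connected and pairwise adjacent sets gives a complete minor of order $t$.

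The first lemma supplies the dense minor.

\begin{lemma}\label{dense}
Let $k$ be a positive even integer. Every graph $G$ with $e(G)\ge k|G|$ has a minor $H$ with $\delta(H)\ge k$ and $|H|\le 2k-k^2/|G|$.
\end{lemma}

\begin{proof}
Among the minors $F$ of $G$ satisfying
\[
|F|\ge k\qquad\text{and}\qquad e(F)\ge k|F|-k^2/2,
\]
of which $G$ is one, choose $F$ with $|F|+e(F)$ least. A graph on $k$ vertices has fewer than $k^2/2$ edges, so $|F|>k$. Hence any single deletion or contraction must violate the second inequality. Considering deletions, we see that $e(F)=k|F|-k^2/2$ and that $F$ has no isolated vertex. Contracting an edge whose ends have $c$ common neighbors removes one vertex and $c+1$ edges, so $c\ge k$ for every edge. Thus the neighborhood of any vertex $v$ of $F$ induces a graph $H$ with $\delta(H)\ge k$. If $v$ has minimum degree, then
\[
|H|\le \frac{2e(F)}{|F|}=2k-\frac{k^2}{|F|}\le 2k-\frac{k^2}{|G|}.\qedhere
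\]
\end{proof}

The second lemma supplies the branch sets. Its proof uses the following fact three times: if $Y\subseteq X$, then a uniformly random $r$-subset of $X$ lies inside $Y$ with probability $\binom{|Y|}{r}/\binom{|X|}{r}\le(|Y|/|X|)^r$.

\begin{lemma}\label{blocks}
Every graph $H$ on $n$ vertices with $\delta(H)\ge 4n/7$ has a complete minor of order at least $(1-o(1))\,n/\sqrt{\log_2 n}$, as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $V=V(H)$ and $s=\lceil\sqrt{\log_2 n}\,\rceil$, so that $n^{1/s}\le 2^s$. Order $V$ uniformly at random and cut it into $\lfloor n/s\rfloor$ blocks of $s$ consecutive vertices, ignoring any remainder. Call a block \emph{good} if it is connected and adjacent to every other block. The good blocks form a complete minor. By linearity of expectation, it therefore suffices to show that each block $B$ is good with probability $1-o(1)$.

Condition on the vertices $u,v$ in two given positions of $B$. They have at least $2\delta(H)-n\ge n/7$ common neighbors. The rest of $B$ is a uniform $(s-2)$-subset of $V\setminus\{u,v\}$, so it misses all of these with probability at most $(6/7)^{s-2}$. If $B$ is disconnected, this happens for some pair of positions. Hence
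\[
\Pr[B\text{ is disconnected}]\le s^2(6/7)^{s-2}=o(1).
\]

Next, let $\alpha$ be the proportion of vertices of $V\setminus B$ with no neighbor in $B$. Its expectation is the probability that the vertex $w$ in a given position outside $B$ has no neighbor in $B$. Given $w$, the block $B$ is a uniform $s$-subset of $V\setminus\{w\}$, and so $\mathbb{E}\alpha\le(3/7)^s$. Given $B$, each other block is a uniform $s$-subset of $V\setminus B$, and so is nonadjacent to $B$ with probability at most $\alpha^s$. The union bound and the inequality $\min(1,x)\le x^{1/s}$ for $x\ge0$ (a combination familiar from coding theory \cite{G65}) now give
\[
\Pr[B\text{ is nonadjacent to some other block}]
\le\mathbb{E}\min(1,n\alpha^s)
\le n^{1/s}\,\mathbb{E}\alpha
\le(6/7)^s=o(1).
\]
Thus $B$ is good with probability $1-o(1)$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}.}\,
Let $k$ be the largest even integer with $2k\le d$. Lemma \ref{dense}, with $2k$ in place of $k$, gives a minor $G'$ of $G$ with $\delta(G')\ge 2k$ and $|G'|\le 4k$. Since $e(G')\ge k|G'|$, the same lemma gives a minor $H$ of $G'$ with $\delta(H)\ge k$ and
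\[
n:=|H|\le 2k-\frac{k^2}{4k}=\frac{7k}{4}.
\]
So $\delta(H)\ge 4n/7$ and $k<n\le d$. By Lemma \ref{blocks}, $H$, and hence $G$, has a complete minor of order at least
\[
(1-o(1))\frac{k}{\sqrt{\log_2 d}}
=\left(\frac{\sqrt{\ln 2}}{2}-o(1)\right)\frac{d}{\sqrt{\ln d}}.
\]
As $\sqrt{\ln 2}/2=0.416\ldots>2/5$, the theorem follows. \hfill$\Box$

\end{document}
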